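\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The systolic inequality via the divergence theorem]{The systolic inequality of Brendle and Hung via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the systolic inequality of Brendle and Hung, and hence of the Horowitz-Myers conjecture, in dimensions $3 \leq n \leq 7$. The core of their theorem is a sharp estimate for weighted surfaces. We obtain this estimate, in a stronger integral form, by solving one Dirichlet problem and applying the divergence theorem to a smooth vector field. The argument uses no distance functions and treats all topological types of surfaces at once.
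\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the systolic inequality of Brendle and Hung \cite{BH1}. We begin with the two-dimensional estimate, from which the other results follow.

\begin{theorem}
\label{surface}
Let $(\Sigma,g)$ be a compact, connected, orientable surface with non-empty boundary. Write $K$ for its Gaussian curvature, $\eta$ for the outer unit normal, and $\kappa$ for the geodesic curvature of $\partial \Sigma$. Suppose that $N > 2$ is a real number and that $\psi \in C^\infty(\Sigma)$ satisfies
\begin{equation}
\label{hypothesis}
2K - 2 \, \Delta \psi - \frac{N-1}{N-2} \, |\nabla \psi|^2 \geq -N(N-1).
\end{equation}
Put $m = \kappa + \langle \nabla \psi,\eta \rangle - (N-1)$. If $m \geq 0$ along $\partial \Sigma$, then $\Sigma$ is a disk and
\[\int_{\partial \Sigma} (2m)^{\frac{1}{N}} < \frac{4\pi}{N}.\]
\end{theorem}

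Whatever the sign of $m$, it follows that $2 \, |\partial \Sigma|^N \inf m < (4\pi/N)^N$, and that $\inf m < 0$ when $\partial \Sigma$ is disconnected. This recovers Theorem 1.1 of \cite{BH1}.

The proof in \cite{BH1} consists of two separate arguments. For connected boundary, it establishes a monotonicity formula along the level sets of the distance to $\partial \Sigma$. These level sets are singular and their length can jump, so the argument depends on the structure theory of Fiala \cite{Fiala}, Hartman \cite{Hartman}, and Shiohama, Shioya, and Tanaka \cite{SST}. For disconnected boundary, it analyzes the stability operator of a weighted shortest path. We replace both arguments by a single calculation. We find smooth functions $u$ and $f \geq 1$ with
\begin{equation}
\label{system}
\Delta u = Nf, \qquad |\nabla u|^2 = f^2 - f^{\frac{N-2}{N-1}}, \qquad u|_{\partial \Sigma} = 0,
\end{equation}
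and we write down a smooth vector field whose divergence is at most $K$. The Gauss-Bonnet theorem is then applied once, to $\Sigma$ itself.

The higher-dimensional statements involve the following topological condition from \cite{BH1}.

\begin{definition}
A compact, connected, oriented Riemannian manifold $(M,g)$ of dimension $n \geq 2$ with non-empty boundary is \emph{admissible} if it comes with smooth maps $\theta_0: \partial M \to S^1$ and $\theta_1,\hdots,\theta_{n-2}: M \to S^1$ for which $(\theta_0,\hdots,\theta_{n-2}): \partial M \to T^{n-1}$ has non-zero degree. Its \emph{systole} $\sigma$ is the least length of a closed curve $\alpha$ in $\partial M$ with $\deg(\theta_0 \circ \alpha) \neq 0$.
\end{definition}

We write $R_M$ for the scalar curvature, $\eta$ for the outer unit normal, $h_{\partial M} = \langle D_{\cdot} \, \eta,\cdot \rangle$ for the second fundamental form of $\partial M$, and $H_{\partial M}$ for its trace.

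\begin{theorem}[S.~Brendle, P.K.~Hung \cite{BH1}]
\label{weighted}
Let $(M,g)$ be admissible of dimension $3 \leq n \leq 7$. If a real number $N > n$ and a function $\varphi \in C^\infty(M)$ satisfy
\[R_M - 2 \, \Delta \varphi - \frac{N-n+1}{N-n} \, |\nabla \varphi|^2 \geq -N(N-1),\]
then
\[2 \, \sigma^N \, \inf_{\partial M} \big( H_{\partial M} + \langle \nabla \varphi,\eta \rangle - (N-1) \big) < \Big( \frac{4\pi}{N} \Big)^N.\]
\end{theorem}

\begin{theorem}[S.~Brendle, P.K.~Hung \cite{BH1}]
\label{unweighted}
Let $(M,g)$ be admissible of dimension $3 \leq n \leq 7$. If $R_M \geq -n(n-1)$, then
\[2 \, \sigma^n \, \inf_{\partial M} \big( H_{\partial M} - (n-1) \big) < \Big( \frac{4\pi}{n} \Big)^n.\]
\end{theorem}

Theorem \ref{unweighted} leads to the energy bound conjectured by Horowitz and Myers \cite{HM}.

\begin{theorem}[S.~Brendle, P.K.~Hung \cite{BH1}]
\label{energy}
Let $3 \leq n \leq 7$. On $Y = S^1 \times T^{n-2}$, take a flat metric $\gamma$ and a smooth symmetric $(0,2)$-tensor $Q$, and put $\bar{g} = r^{-2} \, dr^2 + r^2 \, \gamma$. Let $(M,g)$ be a complete, connected, orientable $n$-manifold with $R_M \geq -n(n-1)$. Assume the following:
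\begin{itemize}
\item The complement of a smooth bounded open set in $M$ is identified with $[r_0,\infty) \times Y$, where $r_0 > 0$.
\item The projection of this end to $T^{n-2}$ extends smoothly to $M$.
\item The tensor $e = g - \bar{g} - r^{2-n} \, Q$ satisfies $|e|_{\bar{g}} + |\bar{D} e|_{\bar{g}} = o(r^{-n})$.
\end{itemize}
If $\sigma$ is the least length of a closed curve in $(Y,\gamma)$ whose projection to $S^1$ has non-zero degree, then
\[\int_Y \Big( n \tr_\gamma Q + \Big( \frac{4\pi}{n\sigma} \Big)^n \Big) \, d\mathrm{vol}_\gamma \geq 0.\]
\end{theorem}

What is new here is Section \ref{section.surface}. Sections \ref{section.descent} and \ref{section.energy} are condensed versions of the reductions in \cite{BH1}, included to make the proof complete. The first of them is a free boundary form of the dimension descent of Schoen and Yau \cite{SY} (see also \cite{FCS}, \cite{GL}). It uses the same classical facts about area minimizers as \cite{BH1}; these are stated in Appendix \ref{appendix}.

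Brendle and Hung later gave a second proof of the Horowitz-Myers conjecture, together with a rigidity statement \cite{BH2}. That proof assumes stronger asymptotics, works with non-compact hypersurfaces, and relies on the same monotonicity formula in dimension two.

Our method owes much to earlier work. Combining an elliptic equation with the Bochner formula and the Gauss-Bonnet theorem is an idea of Stern \cite{Stern}. Equations in which $\Delta u$ is prescribed in terms of $|\nabla u|$ were brought into this subject by Hirsch, Kazaras, and Khuri \cite{HKK}, and were applied to toroidal ends in \cite{AHK}. The use of an auxiliary function of $|\nabla u|^2$ recalls the $P$-function method (see \cite{Weinberger}). Our function $f$ takes the place of the weight $G$ in Section 2 of \cite{BH1}, and the concluding use of Young's inequality also comes from there. For surfaces without a weight, B\"ar \cite{Baer} recently bounded the total geodesic curvature by means of a conformal change and isoperimetric inequalities.

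\begin{remark}
The system (\ref{system}) can be read off from the model. The two-dimensional slice of the Horowitz-Myers metric is
\[g = \frac{d\Upsilon^2}{\Upsilon^2 \, (1-\Upsilon^{-N})} + \frac{4}{N^2} \, \Upsilon^2 \, (1-\Upsilon^{-N}) \, d\theta^2, \qquad \psi = (N-2) \log \Upsilon,\]
where $\Upsilon \geq 1$ and $\theta \in \mathbb{R}/2\pi\mathbb{Z}$. On the disk $\{\Upsilon \leq \Upsilon_0\}$, the functions $f = \Upsilon^{N-1}$ and $u = \frac{1}{N-1} \, (f - \Upsilon_0^{N-1})$ solve (\ref{system}), and equality holds in Proposition \ref{pointwise} below.
\end{remark}

\section{Proof of Theorem \ref{surface}}
\label{section.surface}

Throughout this section, $\Sigma$, $g$, $N$, and $\psi$ are as in Theorem \ref{surface}. Put
\[a = \frac{N-2}{N-1} \in (0,1), \qquad P(t) = t^2 - t^a \quad \text{for $t \geq 1$.}\]
Since $P(1) = 0$ and $P' \geq 2-a > 0$, the function $P$ has a smooth inverse $\Phi: [0,\infty) \to [1,\infty)$. From $P(t) \geq t^2-t \geq (t-1)^2$ we get
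\begin{equation}
\label{growth}
1 \leq \Phi(s^2) \leq 1+s \quad \text{for $s \geq 0$.}
\end{equation}
The reason for this choice of $P$ is the identity
\begin{equation}
\label{ode}
t \, P'(t) - a \, P(t) = \frac{N}{N-1} \, t^2.
\end{equation}

\begin{lemma}
\label{existence}
There is a function $u \in C^\infty(\Sigma)$ with $\Delta u = N \, \Phi(|\nabla u|^2)$ on $\Sigma$ and $u = 0$ on $\partial \Sigma$.
\end{lemma}

\begin{proof}
For $v \in C^1(\Sigma)$, let $\mathcal{T}v \in W^{2,4}(\Sigma)$ be the function that vanishes on $\partial \Sigma$ and has Laplacian $N \, \Phi(|\nabla v|^2)$. The $W^{2,4}$-estimate and the embedding $W^{2,4} \subset C^{1,1/2}$ show that $\mathcal{T}: C^1(\Sigma) \to C^1(\Sigma)$ is continuous and compact. By the Leray-Schauder theorem (\cite{GT}, Theorem 11.3), $\mathcal{T}$ has a fixed point provided that the solutions of $u = \tau \, \mathcal{T}u$ with $\tau \in [0,1]$ form a bounded set. Any fixed point is smooth by Schauder theory.

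Suppose that $u_j$ are such solutions and that $c_j = \|u_j\|_{C^1} \to \infty$. By (\ref{growth}), the functions $v_j = u_j/c_j$ satisfy $|\Delta v_j| \leq N \, (c_j^{-1} + |\nabla v_j|)$. Hence a subsequence converges, weakly in $W^{2,4}$ and strongly in $C^1$, to a function $v$ with
\[\|v\|_{C^1} = 1, \qquad v|_{\partial \Sigma} = 0, \qquad |\Delta v| \leq N \, |\nabla v| \quad \text{a.e.}\]
Thus $\Delta v = \langle b,\nabla v \rangle$ for a bounded measurable vector field $b$. The strong maximum principle (\cite{GT}, Theorem 9.6) forces $v = 0$, which is absurd.
\end{proof}

Fix such a function $u$ and put $f = \Phi(|\nabla u|^2)$. Then $f$ is smooth, $f \geq 1$, and (\ref{system}) holds. Let $U = \{\nabla u \neq 0\}$. This set is dense in $\Sigma$, because $\Delta u > 0$. We consider the vector field
\begin{equation}
\label{X}
X = \Delta u \, \nabla u - \frac{1}{2} \, \nabla |\nabla u|^2 = Nf \, \nabla u - \frac{1}{2} \, P'(f) \, \nabla f.
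\end{equation}
The next lemma is classical, and makes no use of the equation for $u$.

\begin{lemma}
\label{bochner}
We have $\Div(|\nabla u|^{-2} \, X) = -K$ on $U$, and $\langle X,\eta \rangle = \kappa \, |\nabla u|^2$ on $\partial \Sigma$.
\end{lemma}

\begin{proof}
View $A = D^2 u$ as an endomorphism, so that $X = (\tr A - A) \, \nabla u$. The Bochner formula gives
\[\Div X = (\tr A)^2 - |A|^2 - K \, |\nabla u|^2 = 2 \det A - K \, |\nabla u|^2.\]
In dimension two, $A \, (\tr A - A) = (\det A) \, \mathrm{id}$. Therefore
\[\langle X,\nabla |\nabla u|^2 \rangle = 2 \, \langle X,A \, \nabla u \rangle = 2 \, (\det A) \, |\nabla u|^2.\]
These two identities prove the first claim. Since $u$ vanishes on $\partial \Sigma$, we have $\nabla u = u_\eta \, \eta$ and $\Delta u - A(\eta,\eta) = \kappa \, u_\eta$ there, where $u_\eta = \langle \nabla u,\eta \rangle$. This proves the second claim.
\end{proof}

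As $P$ has a simple zero at $1$, the quotient $(t-1)/P(t)$ extends to a smooth function on $[1,\infty)$. Consequently,
\[Z = \frac{f-1}{P(f)} \, X + f \, \nabla \psi - (N-1) \, \nabla u\]
is a smooth vector field on all of $\Sigma$, including the critical set of $u$.

\begin{proposition}
\label{pointwise}
The inequality $\Div Z \leq K$ holds everywhere on $\Sigma$.
\end{proposition}

\begin{proof}
By continuity, it is enough to work on $U$. There $P(f) = |\nabla u|^2 > 0$, and Lemma \ref{bochner} gives
\[\Div Z - K = \frac{\langle \nabla f,X \rangle}{P(f)} + f \, (\Delta \psi - K) + \langle \nabla f,\nabla \psi \rangle - N(N-1) \, f.\]
The hypothesis (\ref{hypothesis}) says that $\Delta \psi - K \leq \frac{N(N-1)}{2} - \frac{1}{2a} \, |\nabla \psi|^2$. Moreover, $\langle \nabla f,\nabla \psi \rangle \leq \frac{f}{2a} \, |\nabla \psi|^2 + \frac{a}{2f} \, |\nabla f|^2$. We insert these two bounds and (\ref{X}), and then use (\ref{ode}) and $P(f) = |\nabla u|^2$:
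\begin{align*}
\Div Z - K
&\leq \frac{Nf}{P(f)} \, \langle \nabla f,\nabla u \rangle - \frac{f \, P'(f) - a \, P(f)}{2f \, P(f)} \, |\nabla f|^2 - \frac{N(N-1)}{2} \, f \\
&= -\frac{Nf}{2(N-1) \, P(f)} \, \big| \nabla f - (N-1) \, \nabla u \big|^2 \leq 0. \qedhere
\end{align*}
\end{proof}

We can now finish the proof of Theorem \ref{surface}. By Lemma \ref{bochner},
\[\langle Z,\eta \rangle + \kappa = f \, (\kappa + \langle \nabla \psi,\eta \rangle) - (N-1) \, \langle \nabla u,\eta \rangle\]
on $\partial \Sigma$. Proposition \ref{pointwise}, the divergence theorem, and the Gauss-Bonnet theorem therefore yield
\begin{equation}
\label{integrated}
\int_{\partial \Sigma} \big( mf + (N-1) \, (f - |\nabla u|) \big) \leq \int_\Sigma K + \int_{\partial \Sigma} \kappa = 2\pi \, \chi(\Sigma).
\end{equation}
Since $|\nabla u| < f$, we have
\[f - |\nabla u| = \frac{f^a}{f + |\nabla u|} > \frac{1}{2} \, f^{-\frac{1}{N-1}}.\]
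If $m \geq 0$, Young's inequality shows that the integrand on the left of (\ref{integrated}) is strictly larger than
\[\frac{N}{2} \, \Big( \frac{1}{N} \, (2mf) + \frac{N-1}{N} \, f^{-\frac{1}{N-1}} \Big) \geq \frac{N}{2} \, (2m)^{\frac{1}{N}}.\]
Hence
\[\frac{N}{2} \int_{\partial \Sigma} (2m)^{\frac{1}{N}} < 2\pi \, \chi(\Sigma).\]
In particular $\chi(\Sigma) > 0$. So $\Sigma$ is a disk, $\chi(\Sigma) = 1$, and Theorem \ref{surface} follows.

\section{Proof of Theorems \ref{weighted} and \ref{unweighted}}
\label{section.descent}

We treat the two theorems together. Fix a real number $N$. For a manifold $M$ of dimension $n \leq N$ and a function $\varphi \in C^\infty(M)$, put
\begin{align*}
\mathcal{R}(M,\varphi) &= R_M - 2 \, \Delta_M \varphi - |\nabla^M \varphi|^2, \\
\mathcal{S}(M,\varphi) &= \mathcal{R}(M,\varphi) - \frac{1}{N-n} \, |\nabla^M \varphi|^2, \\
\mathcal{H}(M,\varphi) &= H_{\partial M} + \langle \nabla^M \varphi,\eta \rangle.
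\end{align*}
When $n = N$, we allow only $\varphi = 0$ and set $\mathcal{S}(M,0) = R_M$. In both theorems, and in Theorem \ref{surface}, the curvature hypothesis now reads $\mathcal{S} \geq -N(N-1)$.

\begin{proposition}[cf. \cite{SY}; \cite{BH1}, Section 4]
\label{descent}
Let $M$ be admissible of dimension $3 \leq n \leq 7$, where $n \leq N$, and suppose that $\mathcal{H}(M,\varphi) > 0$. Then there are a hypersurface $\Sigma \subset M$ with $\partial \Sigma \subset \partial M$, admissible with respect to the restrictions of $\theta_0,\hdots,\theta_{n-3}$, and a function $\psi \in C^\infty(\Sigma)$ such that
\[\mathcal{S}(\Sigma,\psi) \geq \mathcal{S}(M,\varphi) \ \text{ on $\Sigma$,} \qquad \mathcal{H}(\Sigma,\psi) = \mathcal{H}(M,\varphi) \ \text{ on $\partial \Sigma$.}\]
\end{proposition}

\begin{proof}
Let $\tilde{\Sigma}$ be the level set of $\theta_{n-2}$ at a common regular value of $\theta_{n-2}$ and $\theta_{n-2}|_{\partial M}$. Counting preimages, we see that $\vartheta = (\theta_0,\hdots,\theta_{n-3})$ has non-zero degree on $\partial \tilde{\Sigma}$. In the metric $e^{\frac{2\varphi}{n-1}} \, g$, the area of a hypersurface is $\int e^\varphi$, and $\partial M$ has mean curvature $e^{-\frac{\varphi}{n-1}} \, \mathcal{H}(M,\varphi) > 0$. We apply Theorem \ref{minimizer} in this metric to write $[\tilde{\Sigma}] = \sum_i k_i \, [\Sigma_i]$. Then $[\partial \tilde{\Sigma}] = \sum_i k_i \, [\partial \Sigma_i]$ in $H_{n-2}(\partial M;\mathbb{Z})$, so $\vartheta$ has non-zero degree on some $\partial \Sigma_i$. The hypersurface $\Sigma = \Sigma_i$ is admissible.

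We use the notation of Theorem \ref{variation}, and write $\nabla$ and $\Delta$ for the operators of $\Sigma$. The first eigenfunction of the quadratic form (\ref{stability}), relative to $\int_\Sigma e^\varphi \zeta^2$, is smooth and positive, and its eigenvalue $\lambda$ is nonnegative. Denote this eigenfunction by $e^w$. Then
\begin{equation}
\label{eigenfunction}
-\Delta w - |\nabla w|^2 - \langle \nabla \varphi,\nabla w \rangle = q + \lambda
\end{equation}
on $\Sigma$, and $\langle \nabla w,\eta \rangle = h_{\partial M}(\nu,\nu)$ on $\partial \Sigma$. Put $\psi = \varphi + w$. Because $\Sigma$ is orthogonal to $\partial M$, its outer conormal is $\eta$ and $H_{\partial \Sigma} = H_{\partial M} - h_{\partial M}(\nu,\nu)$. This gives $\mathcal{H}(\Sigma,\psi) = \mathcal{H}(M,\varphi)$.

Since $H_\Sigma = -\langle \nabla^M \varphi,\nu \rangle$, the Gauss equation and the splitting of $\Delta_M \varphi$ and $\nabla^M \varphi$ along $\Sigma$ take the form
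\begin{align*}
R_\Sigma &= R_M - 2 \Ric_M(\nu,\nu) + H_\Sigma^2 - |h_\Sigma|^2, \\
\Delta \varphi &= \Delta_M \varphi - (D^2 \varphi)(\nu,\nu) + H_\Sigma^2, \\
|\nabla \varphi|^2 &= |\nabla^M \varphi|^2 - H_\Sigma^2.
\end{align*}
Hence $\mathcal{R}(\Sigma,\varphi) = \mathcal{R}(M,\varphi) - 2q + |h_\Sigma|^2$. By (\ref{eigenfunction}),
\begin{align*}
\mathcal{R}(\Sigma,\psi)
&= \mathcal{R}(\Sigma,\varphi) - 2 \, \Delta w - 2 \, \langle \nabla \varphi,\nabla w \rangle - |\nabla w|^2 \\
&= \mathcal{R}(M,\varphi) + |h_\Sigma|^2 + |\nabla w|^2 + 2\lambda.
\end{align*}
If $N > n$, the Cauchy-Schwarz inequality gives
\[\frac{|\nabla \psi|^2}{N-n+1} \leq \frac{|\nabla^M \varphi|^2}{N-n} + |\nabla w|^2.\]
If $N = n$, then $\psi = w$. In either case, $\mathcal{S}(\Sigma,\psi) \geq \mathcal{S}(M,\varphi)$.
\end{proof}

Now let $M$ be as in Theorem \ref{weighted}, or as in Theorem \ref{unweighted} with $N = n$ and $\varphi = 0$. Put $m_0 = \inf_{\partial M} \mathcal{H}(M,\varphi) - (N-1)$. There is nothing to prove unless $m_0 > 0$. In that case we apply Proposition \ref{descent} $n-2$ times. We arrive at an admissible surface $\Sigma$ with $\partial \Sigma \subset \partial M$, and at a function $\psi$ that satisfies (\ref{hypothesis}) with $m \geq m_0$. By Theorem \ref{surface}, $\partial \Sigma$ is a single closed curve. The map $\theta_0$ has non-zero degree on this curve, so $|\partial \Sigma| \geq \sigma$. Therefore
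\[\sigma \, (2m_0)^{\frac{1}{N}} \leq \int_{\partial \Sigma} (2m)^{\frac{1}{N}} < \frac{4\pi}{N}.\]
Taking $N$-th powers proves Theorems \ref{weighted} and \ref{unweighted}.

\section{Proof of Theorem \ref{energy}}
\label{section.energy}

Following \cite{BH1}, we cut off the end of $M$ along tori whose mean curvature is constant up to $o(r^{-n})$. Let $\mu$ be the average of $-\frac{n}{2} \tr_\gamma Q$ over $(Y,\gamma)$. The assertion to be proved is
\begin{equation}
\label{goal}
2 \, \sigma^n \, \mu \leq \Big( \frac{4\pi}{n} \Big)^n.
\end{equation}
By the choice of $\mu$, there is a smooth function $w$ on $Y$ with $\Delta_\gamma w = -\frac{n}{2} \tr_\gamma Q - \mu$. On the end of $M$, put $t = \log r$. For small $\varepsilon > 0$, put
\[\phi = t - \varepsilon^{n-2} \, w, \qquad M_\varepsilon = M \setminus \{\phi > -\log \varepsilon\}.\]
The boundary of $M_\varepsilon$ is a graph over $Y$, on which $e^{-t} = \varepsilon \, (1+o(1))$ as $\varepsilon \to 0$.

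\begin{lemma}
\label{expansion}
We have $H_{\partial M_\varepsilon} = n-1 + \mu \, \varepsilon^n + o(\varepsilon^n)$, uniformly on $\partial M_\varepsilon$.
\end{lemma}

\begin{proof}
We first compute in the metric $\hat{g} = dt^2 + \gamma_t$, where $\gamma_t = e^{2t} \, (\gamma + e^{-nt} \, Q)$. In this metric,
\begin{align*}
\hat{\Delta} t &= \frac{1}{2} \tr_{\gamma_t}(\partial_t \gamma_t) = n-1 - \frac{n}{2} \, e^{-nt} \tr_\gamma Q + O(e^{-2nt}), \\
\hat{\Delta} w &= \Delta_{\gamma_t} w = e^{-2t} \, \Delta_\gamma w + O(e^{-(n+2)t}).
\end{align*}
Thus $\hat{\Delta} \phi = n-1 + \mu \, \varepsilon^n + o(\varepsilon^n)$ on $\partial M_\varepsilon$. Next, $|d\phi|_{\hat{g}}^2 - 1 = \varepsilon^{2n-4} \, |dw|_{\gamma_t}^2$. This function and its $\hat{g}$-gradient are $O(\varepsilon^{2n-2})$ on $\partial M_\varepsilon$, and $2n-2 > n$. So the mean curvature $\Div(\nabla \phi/|\nabla \phi|)$, computed in $\hat{g}$, has the stated expansion.

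On $\partial M_\varepsilon$, the Hessian $\hat{D}^2 \phi$ is bounded, $|d\phi|_{\hat{g}} \to 1$, and our decay assumption gives $|g-\hat{g}|_{\hat{g}} + |\hat{D}(g-\hat{g})|_{\hat{g}} = o(\varepsilon^n)$. Passing from $\hat{g}$ to $g$ therefore changes $\Div(\nabla \phi/|\nabla \phi|)$ by $o(\varepsilon^n)$.
\end{proof}

The manifold $M_\varepsilon$ is compact and connected. It is admissible: take for $\theta_0$ the projection to $S^1$, and for $(\theta_1,\hdots,\theta_{n-2})$ the given extension of the projection to $T^{n-2}$. Under the identification of $\partial M_\varepsilon$ with $Y$, the metrics $\varepsilon^2 \, g|_{\partial M_\varepsilon}$ converge uniformly to $\gamma$. Hence the systole $\sigma_\varepsilon$ of $M_\varepsilon$ satisfies $\varepsilon \, \sigma_\varepsilon \to \sigma$. Theorem \ref{unweighted} and Lemma \ref{expansion} give
\[2 \, (\varepsilon \, \sigma_\varepsilon)^n \, (\mu + o(1)) < \Big( \frac{4\pi}{n} \Big)^n.\]
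Letting $\varepsilon \to 0$, we obtain (\ref{goal}), and with it Theorem \ref{energy}.

\appendix

\section{Classical facts about free boundary minimal hypersurfaces}
\label{appendix}

Two known results were used in Section \ref{section.descent}. In both, $M$ is a compact oriented Riemannian $n$-manifold with boundary, and a variation of a hypersurface is allowed to move its boundary within $\partial M$.

\begin{theorem}[H.~Federer \cite{Federer}; M.~Gr\"uter \cite{Grueter}]
\label{minimizer}
Suppose that $3 \leq n \leq 7$ and $H_{\partial M} > 0$. Every class in $H_{n-1}(M,\partial M;\mathbb{Z})$ is a finite sum $\sum_i k_i \, [\Sigma_i]$ with $k_i \in \mathbb{Z}$. Here each $\Sigma_i$ is a smooth, compact, connected, oriented, embedded hypersurface with $\partial \Sigma_i = \Sigma_i \cap \partial M$, which is stationary and stable for the area functional.
\end{theorem}

We recall how this statement arises from the cited sources; see also \cite{BH1}, Appendix B. The class contains an integer rectifiable current of least mass (\cite{Federer}, Section 5.1.6). Attach to $M$ a collar so thin that the hypersurfaces parallel to $\partial M$ still have positive mean curvature. The nearest point projection onto $M$ annihilates the normal direction in the collar and shrinks the area of the parallel hypersurfaces, so it does not increase $(n-1)$-dimensional mass. The current is therefore locally minimizing even among competitors that enter the collar. For $n \leq 7$, its support is then a smooth embedded hypersurface, by the interior regularity theorem (\cite{Federer}, Theorem 5.4.15) and the free boundary regularity theorem (\cite{Grueter}, Theorem 4.7). The latter is written for the Euclidean metric; for its use in Riemannian manifolds, see \cite{DLR}, Section 9. The $\Sigma_i$ are the components of the support, and the $k_i$ are their multiplicities.

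\begin{theorem}[see K.~Castro, C.~Rosales \cite{CR}, Section 3]
\label{variation}
Let $\varphi \in C^\infty(M)$, and let $\Sigma$ be a compact oriented hypersurface with $\partial \Sigma = \Sigma \cap \partial M$ that is stationary and stable for $\int_\Sigma e^\varphi$. Write $\nu$ for its unit normal, $h_\Sigma$ for its second fundamental form, and $H_\Sigma = \Div_\Sigma \nu$. Then $\Sigma$ is orthogonal to $\partial M$ and $H_\Sigma + \langle \nabla^M \varphi,\nu \rangle = 0$. Moreover, with
\[q = \Ric_M(\nu,\nu) + |h_\Sigma|^2 - (D^2 \varphi)(\nu,\nu),\]
every $\zeta \in C^\infty(\Sigma)$ satisfies
\begin{equation}
\label{stability}
\int_\Sigma e^\varphi \, \big( |\nabla^\Sigma \zeta|^2 - q \, \zeta^2 \big) - \int_{\partial \Sigma} e^\varphi \, h_{\partial M}(\nu,\nu) \, \zeta^2 \geq 0.
\end{equation}
\end{theorem}

\end{document}
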